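\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n_\nu}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pr}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\Box$\vskip0.2cm}

\title[Regularity for systems without antisymmetry]{An elementary regularity proof for systems without antisymmetry and for harmonic maps into pseudo-Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E20; 53C50; 35J60; 35B65}
\keywords{Harmonic map; Regularity; Div-curl estimate; Pseudo-Riemannian manifold}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Zhu's $\epsilon$-regularity theorem for critical elliptic systems without an antisymmetric structure, in every dimension $m\geq2$. This theorem contains those of Rivi\`ere and Rivi\`ere-Struwe. The proof uses no Hardy space, BMO, maximal function or singular integral estimate, and no Hodge theory on a domain. The compensation comes from one monotonicity identity for the heat equation, and the decay of the gradient is obtained in $L^1$ from an explicit test function. With the same test function and the classical $L^p$ theory, we also recover Zhu's results on divergence free potentials below $L^2$ and on harmonic maps into pseudospheres.
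\end{abstract}
\maketitle

\section{Introduction}

Let $B\subset\R^m$ $(m\geq2)$ be the unit ball. For a ball $D$ and $1\leq s<\infty$, we use the Morrey norm
\[
\|f\|_{M^s_s(D)}=\sup_{B_r(x)\subset D}\Big(r^{s-m}\int_{B_r(x)}|f|^s\Big)^{1/s}.
\]
The model for the results discussed here is the following.

\begin{thm}[Rivi\`ere \cite{Ri}, Rivi\`ere-Struwe \cite{RS}]
Let $u\in W^{1,2}(B,\R^n)$ solve $-\Delta u=\Omega\cdot\nabla u$ weakly, where $\Omega\in L^2(B,so(n)\otimes\R^m)$. If $\nabla u$ and $\Omega$ are small enough in $M^2_2(B)$, then $u$ is locally H\"older continuous.
\end{thm}

The potential of a harmonic map into a pseudo-Riemannian manifold need not be antisymmetric. To treat such maps, Zhu \cite{Z} extended Theorem 1.1 to a larger class of systems. Our main purpose is to give a simpler proof of this extension, which we state in a slightly stronger form.

\begin{thm}[cf.\ \cite{Z}, Theorem 1.2]
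Given $\Lambda>0$ and $0<\alpha<1$, there is $\epsilon=\epsilon(m,n,\Lambda,\alpha)>0$ with the following property. Let $\Theta\in L^2(B,so(n)\otimes\R^m)$, let $Z\in L^2(B,{\rm M}(n)\otimes\R^m)$ be divergence free, and let $Q,F,G\in W^{1,2}(B,{\rm M}(n))$, with $Q$ invertible a.e. Assume that
\begin{gather}
|Q|+|Q^{-1}|+|F|+|G|\leq\Lambda\quad\text{a.e.\ in }B,\label{bound}\\
\|\Theta\|_{M^2_2(B)}+\|Z\|_{M^2_2(B)}+\|\nabla Q\|_{M^2_2(B)}+\|\nabla F\|_{M^2_2(B)}+\|\nabla G\|_{M^2_2(B)}\leq\epsilon.\label{small}
\end{gather}
Then every weak solution $u\in W^{1,2}(B,\R^n)$ of
\begin{equation}\label{sys}
-\dv(Q\nabla u)=\Theta\cdot Q\nabla u+FZ\cdot G\nabla u
\end{equation}
with $\|\nabla u\|_{M^1_1(B)}<\infty$ belongs to $C^{0,\alpha}_{\rm loc}(B)$.
\end{thm}

The statement in \cite{Z} is the case where $Z={\rm curl}\,\zeta$ and $\|\nabla u\|_{M^2_2(B)}$ is small. Theorem 1.1 corresponds to $Q=I$ and $Z=0$. The case $m=2$, $\Theta=0$, $Q=I$ goes back to Haj\l asz-Strzelecki-Zhong \cite{HSZ}, and the case $Z=0$ to Schikorra \cite{Sc}.

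The proof in \cite{Z}, like that of the later extension by Ai-Zhu \cite{AZ}, follows \cite{RS} and has three ingredients:
\begin{itemize}
\item[(a)] a Coulomb gauge with Morrey estimates, obtained by Uhlenbeck's method;
\item[(b)] a div-curl estimate, deduced from the theorem of Coifman-Lions-Meyer-Semmes \cite{CLMS} and the duality between the Hardy space and BMO;
\item[(c)] a Hodge decomposition of the gauged gradient on each ball, with $L^p$ estimates, $1<p<\frac{m}{m-1}$, for the resulting boundary value problems.
\end{itemize}
The simplest version of this scheme that we know is Schikorra's \cite{Sc}. He replaces (a) by H\'elein's minimization, and points out that proofs of (b) without Hardy spaces are available in Chanillo \cite{Ch}, Chanillo-Li \cite{CL} and \cite{HSZ}. We keep his gauge and the usual Morrey iteration, and we make two changes.

First, we prove (b) by differentiating twice with respect to a scale parameter $t$ (Lemma 2.1). The first differentiation bounds the div-curl integral in terms of $\iint f_tg_t^2$, where $f_t$ and $g_t$ are the heat extensions, at time $t^2$, of $|\nabla u|$ and of an $L^2$ function. The Morrey condition says that $tf_t$ is bounded. The second differentiation shows that $\iint f_tg_t^2$ is controlled by the decrease of
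\[
\int_{\R^m}\frac{g_t^2}{1+tf_t}.
\]
Extension to a half-space was used for div-curl and Jacobian estimates by Chanillo \cite{Ch}, Brezis-Nguyen \cite{BN} and Lenzmann-Schikorra \cite{LS}. The quotient above is modelled on the Bellman function proof of the Carleson embedding theorem (Nazarov-Treil-Volberg \cite{NTV}; compare Uchiyama's lemma in \cite{PTW}). Our observation is that here the bounded supersolution required by that method is explicit.

Second, we dispense with (c). We estimate $\nabla u$ in $L^1$ by pairing it with a bounded smooth field, which we split by an explicit formula into compactly supported pieces (Lemma 2.2). Only $L^2$ and $L^\infty$ bounds for the pieces are needed, and these are immediate. A test field is also decomposed in Bayer \cite{Ba}, by means of Hodge theory in Lorentz spaces on a ball.

As a result, the only theorems quoted in the proof of Theorem 1.2 are Poincar\'e's inequality, Rellich's theorem and Morrey's Dirichlet growth theorem.

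\vskip0.2cm

For completeness, we also derive the regularity theorems for harmonic maps in \cite{Z}. Let $M\subset\R^n$ be a closed $C^3$ submanifold, with a positive $C^2$ function $\beta$ and a $C^2$ one-form $\omega=\omega_i\,dy^i$, both extended to a neighborhood of $M$. The product $\R\times M$ with the metric $-\beta(dt+\omega)^2+g_M$ is a standard stationary Lorentzian manifold. Its weakly harmonic maps are the critical points $(t,u)\in W^{1,2}(B,\R\times M)$ of
\begin{equation}\label{lag}
\frac12\int_B|\nabla u|^2-\beta(u)\,|\nabla t+\omega_i(u)\nabla u^i|^2 .
\end{equation}

\begin{thm}[\cite{Z}, Theorems 1.3 and 1.4]
There is $\epsilon>0$, depending on $m$ and the target, such that every weakly harmonic map $(t,u)$ with $\|\nabla t\|_{M^2_2(B)}+\|\nabla u\|_{M^2_2(B)}\leq\epsilon$ is locally H\"older continuous, and hence as regular as the target allows. For $m=2$, no smallness is needed.
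\end{thm}

For pseudospheres, the natural potential is divergence free but is not known to lie in $L^2$. The corresponding linear result is the following.

\begin{thm}[cf.\ \cite{Z}, Theorem 1.5]
Given $1<p<\infty$ and $0<\alpha<1$, there is $\epsilon=\epsilon(m,n,p,\alpha)>0$ with the following property. If $\Omega\in L^p(B,{\rm M}(n)\otimes\R^m)$ is divergence free and $\|\Omega\|_{M^p_p(B)}\leq\epsilon$, then every $u\in W^{1,1}(B,\R^n)$ with $\|\nabla u\|_{M^1_1(B)}<\infty$ and
\begin{equation}\label{sys2}
\dv(\nabla u+\Omega u)=0\quad\text{in }\mathcal D'(B)
\end{equation}
belongs to $C^{0,\alpha}_{\rm loc}(B)$.
\end{thm}

Let $\E={\rm diag}(-I_\nu,I_{n+1-\nu})$, where $0\leq\nu\leq n$. Write $\langle y,z\rangle=y^T\E z$ and $\Sn=\{y\in\R^{n+1}:\langle y,y\rangle=1\}$. A map $u\in W^{1,2}(B,\Sn)$ is weakly harmonic if it is critical for $\frac12\int_B\langle\nabla u,\nabla u\rangle$. Such a map satisfies
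\begin{equation}\label{cons}
\dv J=0,\qquad\text{where } J^{ij}=u^i\nabla u^j-u^j\nabla u^i.
\end{equation}
As in Almeida \cite{Al} and in \cite{Z}, solutions of \eqref{cons} of lower integrability are called generalized harmonic maps. Under our Morrey assumptions, $\Omega u$ and $J$ are locally integrable; see \eqref{JN}.

\begin{thm}[cf.\ \cite{Z}, Theorems 1.6 and 1.7]
For $1<p<\infty$, there is $\epsilon=\epsilon(m,n,p)>0$ such that every weakly harmonic map $u\in W^{1,2}(B,\Sn)$ with $\|\nabla u\|_{M^p_p(B)}\leq\epsilon$ is smooth. For $m=2$, no smallness is needed.
\end{thm}

\begin{thm}[cf.\ \cite{Z}, Theorem 1.8]
With $p$ and $\epsilon$ as in Theorem 1.5, every $u\in W^{1,p}(B,\Sn)$ satisfying \eqref{cons} and $\|\nabla u\|_{M^p_p(B)}\leq\epsilon$ is smooth.
\end{thm}

Reversing the sign of the metric gives the same statements for pseudohyperbolic spaces. Theorems 1.4--1.6 need neither a gauge nor a div-curl estimate. For them we combine Lemma 2.2 with the device of Chang-Wang-Yang \cite{CWY} for round spheres, which is to subtract a constant from $u$ and apply H\"older's inequality (see also Di Fratta \cite{DF}).

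Section 2 contains the proofs of the two linear results, Theorems 1.2 and 1.4. Lorentzian targets are treated in Section 3, pseudospheres in Section 4, and generalized harmonic maps in Section 5.

\vskip0.2cm

\noindent{\bf Notation:} We write $B_r=B_r(0)$ and sum over repeated indices. Matrices carry the Hilbert-Schmidt norm. The fundamental solution of $\Delta$ on $\R^m$ is denoted by $\Gamma$. Constants $C$ may depend on $m$, $n$, $\Lambda$ and the integrability exponents. Numbers of statements in \cite{Z} refer to its arXiv text.

\section{Proofs of Theorem 1.2 and Theorem 1.4}

We begin with the div-curl estimate.

\begin{lem}
Let $u\in W^{1,2}(B_4)$ and $b\in W^{1,2}\cap L^\infty(B_4)$, and let $Z\in L^2(B_4,\R^m)$ be divergence free. If $b$ or $Z$ vanishes outside $B_1$, then
\[
\Big|\int_{B_4} b\,Z\cdot\nabla u\Big|\leq C\,\|b\|_{W^{1,2}(B_4)}\,\|Z\|_{L^2(B_4)}\,\|\nabla u\|_{M^1_1(B_4)}.
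\]
\end{lem}

\pr We may assume that the three norms equal $1$. Define on $\R^m$
\[
f=|\nabla u|\,\mathbf 1_{B_3},\qquad g=(|Z|+|\nabla b|)\,\mathbf 1_{B_3},\qquad f_t=e^{t^2\Delta}f,\qquad g_t=e^{t^2\Delta}g .
\]
Fix $0\leq\rho\in C_0^\infty(B_1)$ with integral $1$. For $x\in B_3$ and $0<t\leq1$, let $u^t(x)=\int\rho(z)u(x+tz)\,dz$, and define $b^t$ in the same way. Put
\[
I(t)=\int_{B_2}b^t\,Z\cdot\nabla u^t .
\]
Then $|I(1)|\leq C$, and $I(t)\to\int bZ\cdot\nabla u$ as $t\to0$. So it suffices to show that $\int_0^1|I'|\leq C$.

Since $\dv Z=0$, the support assumption gives $\int_{B_2}Z\cdot\nabla(b^t\partial_tu^t)=0$. Hence
\[
I'(t)=\int_{B_2}Z\cdot\big(\partial_tb^t\,\nabla u^t-\partial_tu^t\,\nabla b^t\big).
\]
The kernel of $e^{t^2\Delta}$ is at least $t^{-m}/C$ on $B_{2t}$. Thus, for $x\in B_2$ and every $y\in B_t(x)$,
\[
|\partial_tu^t(x)|+|\nabla u^t(x)|\leq Ct^{-m}\int_{B_t(x)}f\leq Cf_t(y),
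\]
and likewise $|\partial_tb^t(x)|+|\nabla b^t(x)|\leq Cg_t(y)$. Averaging over $y$ and using Fubini's theorem, we get
\begin{equation}\label{Iprime}
|I'(t)|\leq Ct^{-m}\iint_{|x-y|<t}g(x)f_t(y)g_t(y)\,dx\,dy\leq C\int_{\R^m}f_t\,g_t^2 .
\end{equation}

A ball of radius at most $\frac12$ which meets $B_3$ lies in $B_4$, and $\int f\leq C$. Therefore
\begin{equation}\label{allballs}
\int_{B_r(y)}f\leq Cr^{m-1}\qquad\text{for all }y\in\R^m,\ r>0 .
\end{equation}
It follows that $f_t(y)\leq Ct^{-m}\sum_{k\geq0}e^{-k^2/4}\int_{B_{(k+1)t}(y)}f\leq C/t$. So the weight $w=1+tf_t$ satisfies
\[
1\leq w\leq C,\qquad \partial_tw=2t\Delta w+f_t .
\]
Put $q=g_t/w$. Since $\partial_tg_t=2t\Delta g_t$ and $\nabla g_t-q\nabla w=w\nabla q$, we have
\begin{equation}\label{mono}
\begin{aligned}
\frac{d}{dt}\int_{\R^m}\frac{g_t^2}{w}&=2t\int\big(2q\,\Delta g_t-q^2\Delta w\big)-\int f_t\,q^2\\
&=-4t\int w\,|\nabla q|^2-\int f_t\,q^2\ \leq\ -\frac1C\int f_t\,g_t^2 .
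\end{aligned}
\end{equation}
The integration by parts is justified because, for $t>0$, $g_t$ is a Schwartz function and $w$ has bounded derivatives. Finally, $\int g_t^2/w\leq\int g^2\leq4$ for all $t>0$. Integrating \eqref{mono} over $(0,1)$ and using \eqref{Iprime}, we obtain $\int_0^1|I'|\leq C$. \eop

The next lemma supplies the test functions.

\begin{lem}
Every $X\in C_0^\infty(B_{1/2},\R^m)$ can be written as
\[
X=\nabla\varphi+Y+S,\qquad \dv Y=0,
\]
where $\varphi$, $Y$, $S$ are smooth with compact support in $B_1$, and
\[
\|S\|_{L^\infty}\leq C\|X\|_{L^1},\qquad \|\varphi\|_{L^\infty}+\|\nabla\varphi\|_{L^2}+\|Y\|_{L^2}\leq C\|X\|_{L^\infty}.
\]
\end{lem}

\pr Fix $\eta\in C_0^\infty(B_1)$ with $\eta=1$ on $B_{3/4}$, and set
\[
W=\eta\,(\Gamma*X),\qquad \varphi=\dv W,\qquad Y=\Delta W-\nabla\varphi,\qquad S=X-\Delta W .
\]
Clearly $\dv Y=0$. The field $S=-2\nabla\eta\cdot\nabla(\Gamma*X)-\Delta\eta\,(\Gamma*X)$ involves $\Gamma(z)$ and $\nabla\Gamma(z)$ only for $\frac14\leq|z|\leq\frac32$, which gives its bound. The bound for $\varphi$ holds because $\Gamma$ and $\nabla\Gamma$ are locally integrable. Lastly, $\nabla\varphi$ and $Y$ are orthogonal in $L^2$, and their sum is $X-S$. \eop

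The following gauge construction is taken from H\'elein \cite{H} and Schikorra \cite{Sc}.

\begin{lem}
For $\Theta\in L^2(B_4,so(n)\otimes\R^m)$, there is $P\in W^{1,2}(B_4,{\rm SO}(n))$ such that $\Xi=P^T(\nabla P+\Theta P)$ is antisymmetric and divergence free, and $\|\Xi\|_{L^2}+\|\nabla P\|_{L^2}\leq3\|\Theta\|_{L^2}$.
\end{lem}

\pr Minimize $\|\nabla P+\Theta P\|_{L^2}$ over $W^{1,2}(B_4,{\rm SO}(n))$. A minimizing sequence is bounded in $W^{1,2}$, so a subsequence converges weakly and a.e. Along it $\nabla P+\Theta P$ converges weakly in $L^2$, so the limit is a minimizer. Comparison with the identity matrix gives $\|\Xi\|_{L^2}\leq\|\Theta\|_{L^2}$, and hence $\|\nabla P\|_{L^2}\leq2\|\Theta\|_{L^2}$. As $P^TP=I$, the field $\Xi$ is antisymmetric. For $a\in C_0^\infty(B_4,so(n))$ and $P_s=Pe^{sa}$, we have
\[
|\nabla P_s+\Theta P_s|=|\Xi+\nabla(e^{sa})e^{-sa}|=|\Xi+s\nabla a+O(s^2)| .
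\]
By minimality $\int\Xi\cdot\nabla a=0$, that is, $\dv\Xi=0$. \eop

We also record the standard iteration.

\begin{lem}
Let $u\in W^{1,1}(B,\R^n)$ with $\|\nabla u\|_{M^1_1(B)}<\infty$. Suppose that
\begin{equation}\label{decay}
r^{1-m}\int_{B_{\theta r}(x)}|\nabla u|\leq K(\theta^m+\epsilon)\,\|\nabla u\|_{M^1_1(B_{4r}(x))}
\end{equation}
whenever $B_{4r}(x)\subset B$ and $0<\theta\leq\frac12$. If $0<\alpha<1$ and $\epsilon\leq\epsilon(m,K,\alpha)$, then $u\in C^{0,\alpha}_{\rm loc}(B)$.
\end{lem}

\pr Fix $\theta$ so small that $2K\theta\leq\kappa^\alpha$, where $\kappa=\theta/8$, and let $\epsilon\leq\theta^m$. Let $B_R(x_0)\subset B$. If $B_{\theta r}(x)\subset B_{\kappa R}(x_0)$, then $B_{4r}(x)\subset B_R(x_0)$. Multiplying \eqref{decay} by $\theta^{1-m}$, we therefore find
\[
\|\nabla u\|_{M^1_1(B_{\kappa R}(x_0))}\leq\kappa^\alpha\,\|\nabla u\|_{M^1_1(B_R(x_0))}.
\]
By iteration, $\int_{B_r(x_0)}|\nabla u|=O(r^{m-1+\alpha})$, locally uniformly in $x_0\in B$. By Morrey's theorem (\cite{GT}, Theorem 7.19), this growth implies $u\in C^{0,\alpha}_{\rm loc}(B)$. \eop

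\noindent{\bf Proof of Theorem 1.2:} Let $\epsilon\leq1$. We verify \eqref{decay} with $K=K(m,n,\Lambda)$. The system and the Morrey norms are invariant under translations and dilations, if $\Theta$ and $Z$ are scaled like gradients. So we may take $B_{4r}(x)=B_4$. Put $N=\|\nabla u\|_{M^1_1(B_4)}$.

Take $P$ and $\Xi$ from Lemma 2.3. Let $A=P^TQ$, and let $\bar A$ be its mean over $B_4$. By \eqref{bound}, \eqref{small} and Poincar\'e's inequality, we have on $B_4$
\begin{equation}\label{eps}
\|\Xi\|_{L^2}+\|Z\|_{L^2}+\|A-\bar A\|_{W^{1,2}}+\|\nabla(P^TF)\|_{L^2}+\|\nabla G\|_{L^2}\leq C\epsilon .
\end{equation}
Let $X\in C_0^\infty(B_\theta,\R^n\otimes\R^m)$ with $|X|\leq1$. Apply Lemma 2.2 to each row to write $X=\nabla\varphi+Y+S$. We pair $A\nabla u$ with the three pieces.

The right side of \eqref{sys} is in $L^1$, so the compactly supported map $P\varphi\in W^{1,2}\cap L^\infty$ is an admissible test function. Using $\nabla P+\Theta P=P\Xi$ and the antisymmetry of $\Theta$ and $\Xi$, we obtain
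\[
\int A\nabla u\cdot\nabla\varphi=\int\big(\varphi^iA^{jk}\big)\,\Xi^{ij}\cdot\nabla u^k+\int\big(\varphi^i(P^TF)^{ij}G^{kl}\big)\,Z^{jk}\cdot\nabla u^l .
\]
The coefficients in large parentheses are bounded, vanish outside $B_1$, and have $W^{1,2}$ norm at most $C$. By Lemma 2.1 and \eqref{eps}, the right side is at most $C\epsilon N$.

Since $Y$ is divergence free with compact support, Lemma 2.1 also gives
\[
\int A\nabla u\cdot Y=\int(A-\bar A)^{ij}\,Y^i\cdot\nabla u^j\leq C\epsilon N .
\]
Finally, $|S|\leq C\theta^m$, so that $\int A\nabla u\cdot S\leq C\theta^mN$. Adding the three estimates and taking the supremum over $X$, we conclude that
\[
\int_{B_\theta}|\nabla u|\leq\Lambda\int_{B_\theta}|A\nabla u|\leq C(\theta^m+\epsilon)N .
\]
This is \eqref{decay}, and Lemma 2.4 completes the proof. \eop

For potentials below $L^2$, we quote two classical inequalities, valid for $1<q<\infty$. The first is the John-Nirenberg inequality, in the form
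\begin{equation}\label{JN}
\|u-\bar u\|_{L^q(B_1)}\leq C\,\|\nabla u\|_{M^1_1(B_4)},
\end{equation}
where $u\in W^{1,1}(B_4)$ and $\bar u$ is its mean over $B_1$ (\cite{GT}, Theorem 7.21, whose hypothesis is \eqref{allballs}). The second is the Calder\'on-Zygmund inequality $\|\nabla^2W\|_{L^q}\leq C\|\Delta W\|_{L^q}$ for $W\in C_0^\infty(\R^m)$ (\cite{GT}, Corollary 9.10). It shows that the pieces in Lemma 2.2 also satisfy
\begin{equation}\label{CZ}
\|\nabla\varphi\|_{L^q}+\|Y\|_{L^q}\leq C\|X\|_{L^q}.
\end{equation}

\vskip0.2cm

\noindent{\bf Proof of Theorem 1.4:} Rescale to $B_4$, and take $N$ and $X=\nabla\varphi+Y+S$ as in the previous proof. Now $\int\nabla u\cdot Y=0$ and $\int\nabla u\cdot S\leq C\theta^mN$. Let $q=\frac{2p}{p-1}$. From \eqref{sys2}, $\dv\Omega=0$, \eqref{JN} and \eqref{CZ}, we get
\[
\int\nabla u\cdot\nabla\varphi=-\int\Omega(u-\bar u)\cdot\nabla\varphi\leq\|\Omega\|_{L^p(B_1)}\|u-\bar u\|_{L^q(B_1)}\|\nabla\varphi\|_{L^q}\leq C\epsilon N .
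\]
Hence \eqref{decay} holds, and Lemma 2.4 applies. \eop

\section{Harmonic maps into stationary Lorentzian manifolds}

Here we bring the Euler-Lagrange equations of \eqref{lag} into the form \eqref{sys}. This reduction is Zhu's \cite{Z}.

\vskip0.2cm

\noindent{\bf Proof of Theorem 1.3:} Put $z=\beta(u)(\nabla t+\omega_i(u)\nabla u^i)$. Variations of $t$ give $\dv z=0$. Let $\Pi$ be the nearest point projection onto $M$, so that $T=d\Pi(u)$ is the orthogonal projection onto $T_uM$. For $v\in C_0^\infty(B,\R^n)$, the variation $\Pi(u+sv)$ and the identity $\dv z=0$ give
\[
\int_B\nabla u\cdot\nabla(Tv)+H\cdot Tv=0,\qquad H^j=(\partial_k\omega_j-\partial_j\omega_k)\,z\cdot\nabla u^k-\frac{\partial_j\beta}{2\beta^2}\,z\cdot z .
\]
Since $T\nabla u=\nabla u$ and $T(\nabla T)T=0$, this means that
\[
-\Delta u=\Theta_0\cdot\nabla u-TH,\qquad \Theta_0=T\nabla T-(\nabla T)T=-\Theta_0^T .
\]
Set
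\[
U=\begin{pmatrix}t\\u\end{pmatrix},\quad G=Q=\begin{pmatrix}\beta(u)&\beta(u)\omega(u)\\0&I_n\end{pmatrix},\quad \Theta=\begin{pmatrix}0&0\\0&\Theta_0\end{pmatrix},\quad Z=z\,I_{n+1}.
\]
Then $Q\nabla U=(z,\nabla u)$. The formula for $H$ shows that $(0,-TH)=FZ\cdot G\nabla U$, where the matrix $F$ is a $C^1$ function of $u$. Thus $U$ solves \eqref{sys}. As $M$ is compact, \eqref{bound} holds and $|\Theta|+|Z|+|\nabla Q|+|\nabla F|\leq C|\nabla U|$, with constants depending on the target. Theorem 1.2 gives the H\"older continuity. For $m=2$, the $M^2_2$ norm is the $L^2$ norm, which is small on small discs.

The system can also be written as $\Delta U=\mathcal A(U)(\nabla U,\nabla U)$. Higher regularity is then classical: a H\"older continuous $W^{1,2}$ solution of such a system is of class $C^{k+2,\gamma}$ if $\mathcal A$ is of class $C^{k,\gamma}$, where $k\geq0$ and $0<\gamma<1$ (see \cite{Gi,J}). \eop

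\section{Harmonic maps into pseudospheres}

We first show that the current $J$ of \eqref{cons} is small on small balls.

\begin{pro}
Let $1<s<p<\infty$. Suppose that $u\in W^{1,p}(B,\R^{n+1})$ satisfies $N:=\|\nabla u\|_{M^p_p(B)}<\infty$ and \eqref{cons}. Then, for every $x_0\in B$,
\[
\lim_{\rho\to0}\|J\|_{M^s_s(B_\rho(x_0))}\leq CN^2 .
\]
\end{pro}

\pr By \eqref{JN}, we have $J\in L^s_{\rm loc}(B)$. Put $\Psi(x,r)=r^{1-m/s}\|J\|_{L^s(B_r(x))}$. We claim that, for $B_{4r}(x)\subset B$ and $0<\theta\leq\frac12$,
\begin{equation}\label{Jdecay}
\Psi(x,\theta r)\leq C\theta\,\Psi(x,r)+C\theta^{1-m/s}N^2 .
\end{equation}
Rescale to $B_4$, and let $s'=\frac{s}{s-1}$. Take $X\in C_0^\infty(B_\theta,\R^m)$ with $\|X\|_{L^{s'}}\leq1$, and split it by Lemma 2.2. Then $\int J^{ij}\cdot\nabla\varphi=0$ by \eqref{cons}, and $|S|\leq C\theta^{m/s}$. Since $Y$ is orthogonal to gradients,
\[
\int J^{ij}\cdot Y=\int\big((u^i-\bar u^i)\nabla u^j-(u^j-\bar u^j)\nabla u^i\big)\cdot Y\leq CN^2 .
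\]
Here we used H\"older's inequality, \eqref{JN} with $\frac1q=\frac1s-\frac1p$, and \eqref{CZ} with exponent $s'$. Taking the supremum over $X$ gives $\|J\|_{L^s(B_\theta)}\leq C\theta^{m/s}\|J\|_{L^s(B_1)}+CN^2$, which is \eqref{Jdecay}.

Now fix $\theta$ so that $C\theta\leq\frac12$ in \eqref{Jdecay}, and let $d=(1-|x_0|)/5$. The number $L=\sup_{x\in B_d(x_0)}\Psi(x,d)$ is finite. Iterating \eqref{Jdecay}, we obtain
\[
\Psi(x,r)\leq C(2^{-k}L+N^2)\qquad\text{for }x\in B_d(x_0),\quad\theta^{k+1}d<r\leq\theta^kd .
\]
Since $k\to\infty$ as $r\to0$, the proposition follows. \eop

\begin{rem}
{\rm Proposition 4.1 takes the place of the estimate $\|J\|_{M^p_p(B_{1/2})}\leq CN^2$ stated in \cite{Z}, (1.31). That estimate needs a lower order term. Indeed, for $\nu\geq1$, the harmonic map $u=(\sinh\delta x_1,0,\dots,0,\cosh\delta x_1)$ has $|J^{1,n+1}|=\delta$, whereas $N^2=O(\delta^2)$ as $\delta\downarrow0$.}
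\end{rem}

\noindent{\bf Proof of Theorem 1.5:} For $K\in so(n+1)$ and $\psi\in C_0^\infty(B)$, the maps $e^{\tau\psi\E K}u$ take values in $\Sn$. Differentiating the energy at $\tau=0$ gives
\[
0=\int_B(\nabla u)^TK\,\nabla(\psi u)=\int_B\big((\nabla u)^TKu\big)\cdot\nabla\psi ,
\]
which proves \eqref{cons}. From $\langle u,u\rangle=1$ and $\langle\nabla u,u\rangle=0$ we get, as in \cite{Z},
\[
J\E u=\langle\nabla u,u\rangle\,u-\langle u,u\rangle\nabla u=-\nabla u .
\]
So $u$ solves \eqref{sys2} with the divergence free potential $\Omega=J\E$. Let $s=\frac{1+p}2$. If $\epsilon$ is small, Proposition 4.1 allows us to apply Theorem 1.4, with exponent $s$ and $\alpha=\frac12$, on a small ball around any $x_0\in B$. Hence $u\in C^{0,1/2}_{\rm loc}(B)$.

Next, let $c=u(x_0)$. The equation $\dv(J\E c)=0$ reads
\begin{equation}\label{frozen}
\dv\big((I+a(u))\nabla u\big)=0,\qquad a(y)\xi=\langle y-c,c\rangle\,\xi+\langle y-c,\xi\rangle\,y .
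\end{equation}
Since $a(c)=0$, this system is strongly elliptic near $x_0$. By Schauder theory (\cite{Gi}, Chapter III), a $W^{1,2}$ solution of a strongly elliptic divergence form system with $C^{k,\alpha}$ coefficients is of class $C^{k+1,\alpha}$. By induction on $k$, the map $u$ is smooth near $x_0$.

For $m=2$, we apply this result with $p=2$ on small discs. \eop

\section{Generalized harmonic maps into pseudospheres}

\noindent{\bf Proof of Theorem 1.6:} Once \eqref{cons} is known, the previous proof gives H\"older continuity and \eqref{frozen} without using $u\in W^{1,2}$. It remains to show that $u\in W^{1,2}_{\rm loc}(B)$. This follows in finitely many steps from the following claim: if $u\in W^{1,q}_{\rm loc}(B)$ with $1<q<2$, then $u\in W^{1,q^*}_{\rm loc}(B)$, where $\frac1{q^*}=\frac1q-\frac1m$.

By the Calder\'on-Zygmund inequality, $\mathcal T=\nabla\Delta^{-1}\dv$ is bounded on $L^q(\R^m)$ and on $L^{q^*}(\R^m)$. Let $D$ be a ball around $x_0$, and put $\tilde a=a(u)\mathbf 1_D$. If $D$ is small, the operator $\mathcal T\tilde a$ has norm at most $\frac12$ on both spaces. For $\eta\in C_0^\infty(D)$, equation \eqref{frozen} gives
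\[
(I+\mathcal T\tilde a)\nabla(\eta u)=\mathcal T\big((I+\tilde a)u\,\nabla\eta\big)+\nabla\Gamma*\big(\nabla\eta\cdot(I+\tilde a)\nabla u\big).
\]
The left side lies in $L^q$. The right side lies in $L^{q^*}$, because $u$ is bounded on $D$ and convolution with $\nabla\Gamma$ maps $L^q$ to $L^{q^*}$ (the Hardy-Littlewood-Sobolev inequality). The Neumann series for $(I+\mathcal T\tilde a)^{-1}$, applied to this function, therefore converges in both spaces. Hence $\nabla(\eta u)\in L^{q^*}$, which proves the claim. \eop

\end{document}
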